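\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\SU{\mathrm{SU}}
\def\ad{\mathrm{ad}}
\def\Ad{\mathrm{Ad}}
\def\tr{\mathrm{tr}}
\def\id{\mathrm{id}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fm{\mathfrak{m}}
\def\fz{\mathfrak{z}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\es{\,\lrcorner\,}
\def\cyc{\mathop{\mathfrak{S}}\limits}
\def\qed{\ifmmode\quad\Box\else$\quad\Box$\fi}
\def\proof{\noindent{\bf Proof.}\hskip2mm}
\newtheorem{Pro}{Proposition}[section]
\newtheorem{Lem}[Pro]{Lemma}
\newtheorem{The}[Pro]{Theorem}
\newtheorem{Definition}[Pro]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Killing 2-forms and generalized symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An automorphism of order three of a compact semisimple Lie group defines a nearly
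K\"ahler manifold, and hence a Killing 2-form. We show that every automorphism, of
finite or infinite order, defines a Killing 2-form, which is parallel only for
symmetric spaces. These forms satisfy an additional algebraic condition, and we
classify all Riemannian manifolds with a Killing 2-form of this kind. The structure
theorem for nearly K\"ahler manifolds is the case of a single eigenvalue. We also
determine, with no additional condition, all invariant Killing 2-forms on compact
homogeneous spaces of positive Euler characteristic, and we construct infinite
dimensional families of compact inhomogeneous examples.
\end{abstract}

\section{Introduction}

Killing vector fields have an analogue in every degree: a differential form on a
Riemannian manifold is a {\it Killing form} if its covariant derivative is totally
skew-symmetric. In the first new degree this is the equation
\begin{equation}\label{killing}
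\nabla_X\omega\;=\;\tfrac13\,X\es d\omega
\end{equation}
for a 2-form $\omega$. Writing $\omega=g(F\cdot,\cdot)$, it says that $F\dot\gamma$
is parallel along every geodesic $\gamma$. If $F$ is an almost complex structure,
then (\ref{killing}) is the definition of a {\it nearly K\"ahler} manifold.

This particular case has a well developed structure theory. Its main examples are the
3-symmetric spaces of J.~Wolf and A.~Gray (c.f.~\cite{wg}, \cite{gray3}).
V.~Kirichenko proved that the canonical Hermitian connection has parallel torsion
(c.f.~\cite{kir}). P.-A.~Nagy showed in \cite{nagy} that a nearly K\"ahler manifold is
locally a product of K\"ahler manifolds, 6-dimensional manifolds, twistor spaces and
homogeneous spaces. J.-B.~Butruille completed the proof that the strict homogeneous
ones are 3-symmetric (c.f.~\cite{but}).

Nothing comparable is available when $F^2$ has several eigenvalues, although the
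equation goes back to K.~Yano \cite{yano} and accounts for the hidden symmetry of the
Kerr metric. U.~Semmelmann began the global theory in \cite{uwe}. He drew attention to
the scarcity of compact examples and classified the {\it special} Killing forms. In
degree two, and on compact simply connected manifolds, these occur only on spheres,
on Sasaki--Einstein 5-manifolds and on nearly K\"ahler 6-manifolds. Many later
results are rigidity theorems, e.g.\ on symmetric spaces (c.f.~\cite{bms},
\cite{ms}). Killing 2-forms have been classified in dimension four by P.~Gauduchon and
A.~Moroianu \cite{gm}, and in the left invariant case on 2-step nilpotent groups
(c.f.~\cite{bds}, \cite{ad}, \cite{dbm}). Invariant examples on certain flag
manifolds, among them $\SU(n)/T$, are due to I.~Dotti and A.~Herrera (see the survey
\cite{ho}). Examples on certain 4-symmetric spaces appear under the name of Killing
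$f$-structures (c.f.~\cite{bs}).

The purpose of this article is to show that nearly K\"ahler geometry is the order
three case of a theory which exists for all orders. Let $\sigma$ be any automorphism
of a compact semisimple group $G$, and let $B$ be the standard metric on $G/G^\sigma$.
On the eigenspace of $\sigma$ for the eigenvalue $e^{2\pi i\theta}$, $0<\theta<1$, we set
$$
g\;=\;4\,\theta(1-\theta)\,B\qquad\mbox{and}\qquad F\;=\;i\,(2\theta-1)\ .
$$
Our first result is that this always defines a Killing 2-form, which is not parallel
unless the space is symmetric (Theorem~\ref{examples}). In particular, every
non-symmetric conjugacy class of $G$ carries a non-parallel Killing 2-form.

In these examples $d\omega$ is an eigenvector for the square of the natural action of
$F$ on 3-forms. We call Killing forms with this property {\it pure}. Our main result is
a classification of pure Killing forms under a non-degeneracy condition which always
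holds on nearly K\"ahler manifolds (Theorem~\ref{main}). It is local and assumes
neither homogeneity nor constancy of the eigenvalues. The only non-parallel factors
which can fail to be locally homogeneous are nearly K\"ahler 6-manifolds,
Sasaki--Einstein 5-manifolds and twistor spaces of quaternion-K\"ahler manifolds.
For forms of compact type, the remaining factors are exactly the spaces above. The key
step is that, after a change of the metric by a quadratic polynomial in $F$, the form
becomes parallel for a connection with parallel skew-symmetric torsion. From there on
we use holonomy arguments in the spirit of \cite{nagy}, \cite{cs} and \cite{cms}.

Purity is sometimes automatic. We prove this for invariant Killing 2-forms on
homogeneous spaces of positive Euler characteristic of compact simple groups, with
respect to arbitrary invariant metrics, and we find all solutions explicitly
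(Theorem~\ref{homog}). For almost complex $F$ this classification is due to Wolf and
Gray \cite{wg}. Finally, we show that rigidity fails without the non-degeneracy
condition: bundles over conjugacy classes, whose fibre is any compact K\"ahler
manifold with a Hamiltonian isometric torus action, carry Killing 2-forms with
non-constant eigenvalues (Theorem~\ref{bundles}). We do not classify the Killing
2-forms which are not pure.

\section{The definition of pure Killing forms}

In this section we fix the notation, derive an integrability condition and introduce
the forms to be studied. All manifolds are connected and all tensors are extended
complex multilinearly.

Let $\omega=g(F\cdot,\cdot)$ be a 2-form on a Riemannian manifold $(M,g)$. For
$\mu\in\R$ we put
$$
E_\mu\;=\;\ker(F-i\mu)\;\subset\;TM\otimes\C\ .
$$
Then $\bar E_\mu=E_{-\mu}$, and $g(E_\mu,E_\nu)=0$ unless $\mu+\nu=0$. The {\it weight}
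of a tuple of vectors $X_j\in E_{\mu_j}$ is the number $\sum\mu_j$. For an
endomorphism $A$ and a covariant tensor $\tau$ we write
$$
(A_*\tau)(X_1,\ldots,X_k)\;=\;\sum_j\tau(X_1,\ldots,AX_j,\ldots,X_k)\ .
$$
Thus $F_*$ multiplies the value of $\tau$ on a tuple of weight $w$ by $iw$. Cyclic sums
are denoted by $\mathfrak S$. If $\omega$ is a Killing form, then
$T:=\nabla\omega=\frac13d\omega$ is a closed 3-form. The following lemma is a form of
the standard integrability condition (c.f.~\cite{uwe}).

\begin{Lem}\label{weight}
If $\omega$ is a Killing 2-form, then $\nabla T$ vanishes on all quadruples of non-zero
weight.
\end{Lem}
\proof
With $R(X,Y,Z,W)=g(R_{X,Y}Z,W)$ the Ricci identity reads
$$
(\nabla_XT)(Y,Z,W)-(\nabla_YT)(X,Z,W)\;=\;R(X,Y,FZ,W)+R(X,Y,Z,FW)\ .
$$
Call this expression $e(X,Y,Z,W)$. Using its left hand side and $dT=0$ we find
$$
e(X,Y,Z,W)+e(Z,W,X,Y)=0,\qquad
\cyc_{Y,Z,W}e(X,Y,Z,W)=2\,(\nabla_XT)(Y,Z,W)\ .
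$$
The first equation says $F_*R=0$. Hence $R$ and $e$ vanish on quadruples of non-zero
weight, and by the second equation so does $\nabla T$.
\qed

\begin{Definition}
A Killing 2-form is {\em pure} of weight $s$, where $s\ge0$ is a constant, if
\begin{equation}\label{pure}
F_*F_*\,d\omega\;=\;-\,s^2\,d\omega\ ,
\end{equation}
i.e.\ if $T$ vanishes on all triples of weight different from $\pm s$. A pure Killing
form is {\em regular} if $s^2+F^2$ is everywhere invertible. It is {\em of compact
type} if $s^2+F^2$ is everywhere positive definite.
\end{Definition}

On a nearly K\"ahler manifold $d\omega$ has type $(3,0)+(0,3)$. Hence the fundamental
form is pure of weight $3$ and of compact type.

We will repeatedly compare $\nabla$ with another connection $D$ which preserves $g$ and
$F$. We write $A=\nabla-D$ and denote the torsion of $D$ by $-X\times Y$. Then $A_X$ is
skew-symmetric and $A_XY-A_YX=X\times Y$. Since $D\omega=0$, we have
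\begin{equation}\label{nablaomega}
(\nabla_X\omega)(Y,Z)\;=\;i\,(\mu+\nu)\,g(A_XY,Z)\qquad\mbox{for }Y\in E_\mu,\ Z\in E_\nu\ .
\end{equation}
Suppose that $B$ is a pseudo-Riemannian metric for which $C(X,Y,Z):=B(X\times Y,Z)$ is
a 3-form, and that $X,Y,Z$ are eigenvectors of $g$ relative to $B$ with eigenvalues
$x,y,z$. Then the Koszul formula gives
\begin{equation}\label{koszul}
2\,g(A_XY,Z)\;=\;g(X\times Y,Z)-g(Y\times Z,X)+g(Z\times X,Y)\;=\;(y+z-x)\,C(X,Y,Z)\ .
\end{equation}

\section{Examples of pure Killing forms}

All examples in this section come from the following construction.

\begin{Pro}\label{construction}
Let $(M,B)$ be a pseudo-Riemannian manifold with a metric connection $D$ whose torsion
is given, as above, by a 3-form $C$. Let $F$ be a $D$-parallel skew-symmetric
endomorphism with $F_*F_*C=-s^2C$, and suppose that
\begin{equation}\label{metric}
g\;:=\;B((s^2+F^2)\,\cdot,\cdot)
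\end{equation}
is positive definite. Then $\omega=g(F\cdot,\cdot)$ is a regular Killing form of weight
$s$ on $(M,g)$. It is parallel if and only if $C=0$.
\end{Pro}
\proof
The connection $D$ preserves $g$, and $F$ is skew-symmetric for $g$. Let
$X\in E_\lambda$, $Y\in E_\mu$ and $Z\in E_\nu$. If $C(X,Y,Z)\ne0$, then
$s^2=(\lambda+\mu+\nu)^2$, and the factor in (\ref{koszul}) is
$$
s^2+\lambda^2-\mu^2-\nu^2\;=\;2\,(\lambda+\mu)(\lambda+\nu)\ .
$$
So in all cases (\ref{nablaomega}) becomes
\begin{equation}\label{TC}
(\nabla_X\omega)(Y,Z)\;=\;i\,(\lambda+\mu)(\mu+\nu)(\nu+\lambda)\;C(X,Y,Z)\ .
\end{equation}
This is totally skew-symmetric and vanishes unless the weight is $\pm s$. Regularity
holds because $g$ is non-degenerate. If $C(X,Y,Z)\neq0$, then none of the three
factors vanishes, since e.g.\ $\lambda+\mu=0$ would give $\nu=\pm s$.
\qed

Now let $G$ be a compact connected semisimple Lie group with an automorphism $\sigma$,
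and let $K$ be an open subgroup of the fixed point group $G^\sigma$. The spaces $G/K$
are {\it generalized symmetric spaces} (c.f.~\cite{kow}). They are called
$k$-symmetric if $\sigma$ has order $k$. Let $B$ be minus the Cartan--Killing form of
$\fg$ and let $\fm=\fk^\perp$. The restriction $S$ of $\sigma$ to $\fm$ is orthogonal
and does not have the eigenvalue $1$. Hence the principal logarithm defines a
skew-symmetric endomorphism
$$
L_\sigma\;:=\;\tfrac1\pi\,\log(-S)
$$
of $\fm$, which commutes with $\Ad(K)$. Where $S=e^{2\pi i\theta}$ with $0<\theta<1$, we
have $L_\sigma=i(2\theta-1)$.

\begin{The}\label{examples}
For any automorphism $\sigma$, the invariant tensors
$$
g\;=\;B((1+L_\sigma^2)\,\cdot,\cdot),\qquad\omega\;=\;g(L_\sigma\,\cdot,\cdot)
$$
are a Riemannian metric and a Killing 2-form on $G/K$. The form is pure of weight $1$
and of compact type. It is parallel if and only if $[\fm,\fm]\subset\fk$.
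\end{The}
\proof
The canonical connection $D$ of $G/K$ preserves all invariant tensors, and its torsion
form is $C(X,Y,Z)=B([X,Y],Z)$. Let $X_1,X_2,X_3$ be eigenvectors of $S$ with parameters
$\theta_j\in(0,1)$ and with $C(X_1,X_2,X_3)\ne0$. Since $S$ preserves $C$, the sum
$\theta_1+\theta_2+\theta_3$ is an integer, hence equal to $1$ or $2$. Therefore
$\sum(2\theta_j-1)=\pm1$. The eigenvalues $4\theta(1-\theta)$ of $1+L_\sigma^2$ are
positive, and Proposition~\ref{construction} applies with $s=1$.
\qed

If $\sigma$ has order three, then $g$ is a multiple of $B$ and $3L_\sigma$ is Gray's
nearly K\"ahler structure. In general $g$ is no longer proportional to $B$. Inner
automorphisms give all conjugacy classes of $G$. These include every flag manifold, and
also spaces with semisimple isotropy such as the 5-symmetric space
$E_8/(\SU(5)\cdot\SU(5))$. The cyclic permutation of the factors of $G^k$ gives a
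non-parallel Killing 2-form on the manifold $G^{k-1}$, for every $k\ge3$.

Proposition~\ref{construction} also has inhomogeneous applications. Let $(B,J)$ be the
nearly K\"ahler structure on the twistor space of a quaternion-K\"ahler manifold of
positive scalar curvature. Its Hermitian connection preserves the horizontal and the
vertical distribution, and $C$ has two horizontal arguments and one vertical argument
(c.f.~\cite{nagy}). For $\lambda>0$ and $\kappa>-\lambda$ let $F$ be $\lambda J$ on
horizontal and $\kappa J$ on vertical vectors. We obtain Killing forms of weight
$2\lambda+\kappa$ and of compact type.

\section{Regular Killing forms}\label{regular}

Throughout this section $\omega$ is a regular Killing form of weight $s$. We will show
that there are very few examples beyond those just described. The first step is the
converse of Proposition~\ref{construction}. It contains Kirichenko's theorem.

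\begin{Pro}\label{converse}
Every regular Killing form is obtained from Proposition~\ref{construction}, with a
connection $D$ whose torsion is parallel. In particular, the eigenvalues of $F$ are
constant.
\end{Pro}
\proof
Since $E_{\pm s}=0$, purity implies
\begin{equation}\label{opposite}
T(\,\cdot\,,E_\mu,E_{-\mu})\;=\;0\qquad\mbox{for all }\mu\ .
\end{equation}
Hence $\tr(F^k\nabla_XF)=0$ for all $k$, and the eigenvalues are constant. For
$X\in E_\lambda$, $Y\in E_\mu$, $Z\in E_\nu$ we set
\begin{equation}\label{AC}
g(A_XY,Z)=\frac{T(X,Y,Z)}{i(\mu+\nu)},\qquad
C(X,Y,Z)=\frac{T(X,Y,Z)}{i(\lambda+\mu)(\mu+\nu)(\nu+\lambda)}\ .
\end{equation}
If a denominator vanishes, then so does the numerator, and we define the quotient to be
zero. These are real tensors, $A_X$ is skew-symmetric and $C$ is a 3-form with
$F_*F_*C=-s^2C$. The connection $D=\nabla-A$ preserves $g$ and $\omega$. Hence it
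preserves the pseudo-Riemannian metric $B$ defined by (\ref{metric}). Moreover,
$$
g(A_XY-A_YX,Z)\;=\;(\lambda+\mu)(\lambda+\mu+2\nu)\,C(X,Y,Z)\;=\;(s^2-\nu^2)\,C(X,Y,Z)\ .
$$
Thus $B(X\times Y,Z)=C(X,Y,Z)$. It remains to show $DT=0$, which gives $DC=0$.

Suppose that $(D_{X_0}T)(X_1,X_2,X_3)\neq0$ with $X_j\in E_{\mu_j}$, and let
$w=\sum\mu_j$. As $F$ is $D$-parallel, $D_{X_0}T$ again satisfies (\ref{pure}). Hence
$w-\mu_0=\pm s$, and regularity gives $w\ne0$. Define $T_XY$ by $g(T_XY,Z)=T(X,Y,Z)$. By
Lemma~\ref{weight},
$$
(D_{X_0}T)(X_1,X_2,X_3)\;=\;\cyc_{1,2,3}g(A_{X_0}X_1,\,T_{X_2}X_3)\ .
$$
The component of $T_{X_2}X_3$ in $E_\nu$ contributes only if $\mu_0+\mu_1+\nu$ and
$\mu_2+\mu_3-\nu$ both lie in $\{\pm s\}$. Their sum is $w\neq0$, so both are equal to
$w/2$. It follows that $w=\pm2s$ and that
$$
i\,(\tfrac w2-\mu_0)\,(D_{X_0}T)(X_1,X_2,X_3)\;=\;\cyc_{1,2,3}g(T_{X_0}X_1,\,T_{X_2}X_3)\ .
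$$
The left hand side is non-zero by regularity. The right hand side is a 4-form, and the
same identity holds after any permutation of the four vectors. So for every $j$ the
form $D_{X_j}T$ does not vanish on the other three vectors, and $w-\mu_j=\pm w/2$. Since
$\mu_j\ne w/2$, all $\mu_j$ are equal to $3w/2$. Then $w=6w$, a contradiction.
\qed

Let $R^D$ be the curvature of $D$. Because the torsion is parallel, the first Bianchi
identity is
\begin{equation}\label{bianchi}
\cyc_{X,Y,Z}B(R^D_{X,Y}Z,W)\;=\;\cyc_{X,Y,Z}B(X\times Y,\,Z\times W)\ .
\end{equation}
The right hand side is a 4-form. Subtracting one third of it from $R^D$ leaves an
algebraic curvature tensor, so that $B(R^D_{X,Y}Z,W)=B(R^D_{Z,W}X,Y)$. As $R^D_{Z,W}$
commutes with $F$, we conclude
\begin{equation}\label{Rweight}
R^D_{X,Y}\;=\;0\qquad\mbox{for }X\in E_\lambda,\ Y\in E_\mu,\ \lambda+\mu\ne0\ .
\end{equation}

Our problem is local, and we assume from now on that $M$ is simply connected. We call
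$\omega$ {\it decomposable} if there is a non-trivial orthogonal splitting
$TM=W\oplus W^\perp$ which is $D$-parallel and $F$-invariant, with
$C\in\Lambda^3W\oplus\Lambda^3W^\perp$. In that case $T$ and $A$ split as well. Hence $W$
is $\nabla$-parallel, $M$ is locally a Riemannian product, and $\omega$ is a sum of
regular Killing forms of weight $s$ on the factors. So it suffices to study
indecomposable forms with $C\ne0$. We begin with the case where $R^D$ is not parallel.

\begin{Lem}\label{berger}
Let $\omega$ be indecomposable, with $C\neq0$ and $DR^D\ne0$. Then either $M$ is a
non-K\"ahler nearly K\"ahler 6-manifold and $\omega$ is a constant multiple of its
fundamental form, or there is a $D$-parallel, $F$-invariant orthogonal splitting
$TM=\cH\oplus P$ with the following properties:
\begin{enumerate}
\item $F=\lambda J$ on $\cH$, where $\lambda>0$ and $J$ is a complex structure.
\item $C\in\Lambda^2\cH\wedge P$. On $U=\cH^{1,0}$ we have $X\times\bar Y=0$ and
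$X\times Y=\Omega(X,Y)\,\zeta$, where $\Omega$ is non-degenerate and $P$ is spanned by the
real and imaginary parts of $\zeta$.
\item Either $\dim P=1$, or $\dim P=2$ and $g(\zeta,\zeta)=0$.
\item For $Z\in P$ the square of the endomorphism $\phi_Z=Z\times\cdot\,$ of $\cH$ is a scalar.
\end{enumerate}
\end{Lem}
\proof
Let $V$ be a tangent space and let $\fh\subset\mathfrak{so}(V,g)$ be the stabilizer of $F$
and $C$. It contains the holonomy algebra of $D$, so $\fh$-invariant subspaces define
$D$-parallel distributions. Let $\cK\subset\Lambda^2V^*\otimes\fh$ be the space of tensors
$R'$ with $\mathfrak S\,R'_{X,Y}Z=0$. Differentiating (\ref{bianchi}) shows
$D_XR^D\in\cK$, hence $\cK\neq0$.

The values of the elements of $\cK$ span a non-zero ideal of $\fh$. Let $\cH\subset V$ be
a non-trivial irreducible submodule for this ideal. For $R'\in\cK$ the pair symmetry gives
$R'_{\cH,\cH^\perp}=0$, and then the Bianchi identity shows that $R'$ is a sum of curvature
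tensors of $\cH$ and of $\cH^\perp$. So the ideal has a summand $\fh_1$ which acts
irreducibly on $\cH$, acts trivially on $\cH^\perp$, and is spanned by the values of its
curvature tensors. In particular, $\cH$ is an isotypic component of the ideal and is
therefore preserved by $\fh$ and by $F$. By irreducibility, $F^2=-\lambda^2$ on $\cH$ for
some $\lambda\ge0$.

Since $\fh_1$ fixes no vector in $\cH$, the form $C$ has no component with exactly one
argument in $\cH$. Thus $C(\cH,\cH,\cdot)\neq0$, for otherwise $\omega$ would be
decomposable or $C$ would vanish. By (\ref{opposite}) this forces $\lambda>0$. We put
$J=F/\lambda$ on $\cH$ and $U=\cH^\C\cap E_\lambda$. Again by (\ref{opposite}),
$U\times\bar U=0$.

Suppose that the restriction of $C$ to $\cH$ is not zero. By Berger's theorem in its
algebraic form (c.f.~\cite{simons}, \cite{besse}, \cite{cs}), an irreducible subalgebra of
$\mathfrak{so}(2m)$ which is spanned by the values of its curvature tensors and commutes
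with a complex structure is $\mathfrak u(m)$, $\mathfrak{su}(m)$, $\mathfrak{sp}(m/2)$ or
the isotropy algebra of a Hermitian symmetric space. Among these only $\mathfrak{su}(3)$
fixes a non-zero 3-form. It fixes no non-zero $(2,0)$-form, so $C(\cH,\cH,\cH^\perp)=0$.
Hence $V=\cH$, and we are in the first alternative.

Now suppose that $C$ vanishes on $\cH$. By Schur's lemma, a non-zero $\fh_1$-invariant
bilinear form on $U$ is non-degenerate and unique up to a factor. So
$X\times Y=\Omega(X,Y)\zeta$ on $U$, with $\Omega$ non-degenerate and $\zeta$ a non-zero
complex vector orthogonal to $\cH$. The line $\C\zeta=U\times U$ is $\fh$-invariant, and so
is the space $P$ spanned by the real and imaginary parts of $\zeta$. Define
$j:U\to\bar U$ by $B(jX,Y)=\Omega(X,Y)$. Then
\begin{equation}\label{phi}
Z\times X\;=\;B(\zeta,Z)\,jX\qquad\mbox{for }Z\in\cH^\perp,\ X\in U\ .
\end{equation}
For $X,Y\in\cH^\C$ and $Z,W\in\cH^\perp$, the identity (\ref{bianchi}) reduces to
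$$
B(R^D_{X,Y}Z,W)\;=\;B(X\times Y,Z\times W)+B(Y\times Z,X\times W)+B(Z\times X,Y\times W)\ .
$$
If $X,Y\in U$, the left hand side vanishes by (\ref{Rweight}), and the last two terms
vanish since $\bar U$ is isotropic. Therefore
\begin{equation}\label{zeta}
C(P,\cH^\perp,\cH^\perp)\;=\;0\ .
\end{equation}
If $0\neq X\in U$ and $Y=\bar X$, we obtain instead
\begin{equation}\label{rotation}
R^D_{X,\bar X}Z\;=\;B(jX,\overline{jX})\,\big(B(\bar\zeta,Z)\,\zeta-B(\zeta,Z)\,\bar\zeta\,\big),
\qquad B(jX,\overline{jX})\ne0\ .
\end{equation}

Let $\dim P=2$. The map (\ref{rotation}) commutes with $F$ and has image $P^\C$, so $P$ is
$F$-invariant. Then $B$ is a non-zero multiple of $g$ on $P$, and (\ref{rotation})
restricts to an invertible skew-symmetric map of $P^\C$. It preserves the line $\C\zeta$,
which is therefore isotropic.

Let $\dim P=1$. We may take $\zeta$ real. Purity gives
$\zeta\in E_{2\lambda-s}+E_{2\lambda+s}$. The set of $\mu$ for which a real vector has a
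component in $E_\mu$ is symmetric about $0$, whereas the two numbers $2\lambda\pm s$ have
non-zero sum. Hence $F\zeta=0$.

In both cases $\cH\oplus P$ is $D$-parallel and $F$-invariant, and by (\ref{zeta}) it
splits $C$. So it is all of $V$. Finally, $\phi_Z^2$ is symmetric and commutes with
$\fh_1$, which gives the last property.
\qed

The next two lemmas identify the geometry in the second alternative. The structure in the
first one is nearly cosymplectic, and its relation to Sasaki--Einstein metrics is known
(c.f.~\cite{cd}). The second one follows the usual reconstruction of a twistor fibration
(c.f.~\cite{nagy}).

\begin{Lem}\label{sasaki}
If $\dim P=1$, then $M$ is homothetic to a Sasaki--Einstein 5-manifold, and $\omega$ is a
special Killing form induced by a complex volume form of the cone.
\end{Lem}
\proof
Here $B(\zeta,\zeta)\neq0$. For four vectors in $U$, the equations (\ref{bianchi}) and
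(\ref{Rweight}) give $\Omega\wedge\Omega=0$. Thus $\dim\cH=4$. Let $\xi$ be a unit section
of $P$, and identify vectors with 1-forms by $g$. We can write
$T=-\kappa\lambda\,\xi\wedge\omega_2$ and $\omega=\lambda\,\omega_1$, where $\kappa>0$ is
constant and $\omega_a=g(J_a\cdot,\cdot)$ for a $D$-parallel quaternionic triple $J_1=J$,
$J_2$, $J_3=J_1J_2$ on $\cH$. From (\ref{AC}) we find, for $X,Y\in\cH$,
$$
A_X\xi=\kappa\,J_3X,\qquad A_XY\in P,\qquad A_\xi X=-\tfrac\kappa2\,J_3X,\qquad A_\xi\xi=0\ .
$$
It follows that $\nabla_\xi\,\omega_2=\kappa\,\omega_1$ and $\xi\wedge\nabla_X\omega_2=0$.
Together with the identity $J_3X\wedge\omega_2=X\wedge\omega_1$ this gives
$\nabla_XT=-\kappa^2X\wedge\omega$ for all tangent vectors $X$. After a homothety we have
$\kappa=1$. By \cite[Section~4]{uwe}, a Killing 2-form with
$\nabla_Xd\omega=-3X\wedge\omega$ induces the parallel 3-form
$r^2dr\wedge\omega+\frac13r^3d\omega$ on the metric cone. In our case this form is
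$$
\lambda\;\mathrm{Re}\,\big((dr+ir\xi)\wedge r^2(\omega_1+i\omega_2)\big)\ .
$$
So the holonomy of the cone lies in $\SU(3)$, i.e.\ $M$ is Sasaki--Einstein.
\qed

\begin{Lem}\label{twistor}
If $\dim P=2$, then $M$ is locally isometric to the twistor space, with round fibres of
constant radius, of a quaternion-K\"ahler manifold $N$ of non-zero scalar curvature. The
form $\omega$ is a constant linear combination of the horizontal and the vertical
fundamental form.
\end{Lem}
As usual, in dimension four quaternion-K\"ahler means half conformally flat and Einstein.

\medskip
\proof
Since $\zeta$ is isotropic, $Z\mapsto B(\zeta,Z)$ is a homothety from $P$ onto $\C$. By
(\ref{phi}) and the last property in Lemma~\ref{berger}, the map $Z\mapsto\phi_Z$ is then a
homothety onto the span of two complex structures $J_2,J_3$ which form a quaternionic
triple with $J_1=J$. The homothety factor is constant, and the bundle $Q$ spanned by the
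$J_a$ is $D$-parallel.

We have $A_ZW=0$ for $Z,W\in P$, so $P$ is integrable. Let $\pi:M\to N$ be a local leaf
space. For sections $Z$ of $P$ and $X$ of $\cH$, the $\cH$-component of $[Z,X]$ is
$D_ZX+\phi_ZX$. This derivative preserves $g|_\cH$ and $Q$, so both descend to $N$. For
$X,Y\in\cH$ we have $A_XY\in P$. Hence in horizontal directions $D$ is the lift of the
Levi-Civita connection of $N$, and $Q$ is parallel on $N$.

Consider the map $x\mapsto J_x\in Q_{\pi(x)}$ into the twistor space of $N$. It sends $\cH$
to the horizontal distribution, since $DJ=0$. Its derivative along $Z\in P$ is
$[\phi_Z,J]=2\phi_ZJ$. So it is a local isometry for a suitable constant radius of the
fibres. The statement on $\omega$ follows because $F$ has constant eigenvalues.

The vertical part of the bracket of two horizontal fields is $X\times Y$, and
$\phi_{X\times Y}$ is a non-zero constant multiple of $\omega_2(X,Y)J_2+\omega_3(X,Y)J_3$.
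Thus, for a constant $c\neq0$,
$$
[R^N_{X,Y},J]\;=\;c\,\big[\,\textstyle\sum_a\omega_a(X,Y)J_a,\;J\,\big]\ .
$$
This holds for an open set of $J$ in each twistor fibre, hence for all $J\in Q$. It says
that $N$ is quaternion-K\"ahler with non-zero scalar curvature, also when $\dim N=4$.
\qed

It remains to treat the case $DR^D=0$. Then every linear isomorphism between tangent spaces
which preserves the torsion and the curvature of $D$ extends to a local affine map
(c.f.~\cite{kn}). Applying this to parallel transport, we see that $(M,g,\omega)$ is locally
homogeneous and that $B$ is naturally reductive. The holonomy algebra $\fk$ of $D$ is spanned
by the $R^D_{X,Y}$, and for a tangent space $V$ Nomizu's construction makes
$\fg=\fk\oplus V$ a Lie algebra, with
$$
[k,X]=kX,\qquad [X,Y]=X\times Y-R^D_{X,Y}\qquad(k\in\fk,\ X,Y\in V)\ .
$$
We now recover the symmetry. For $s>0$ let
\begin{equation}\label{symmetry}
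S\;=\;-\exp(\pi F/s)\ ,
\end{equation}
and for $s=0$ let $S=\exp(\varepsilon F)$ with a small $\varepsilon>0$. Then $S$ preserves $g$
and $F$. It preserves $C$ by purity and $R^D$ by (\ref{Rweight}). So $S$ is the differential
of a local isometry, and $\sigma=\id\oplus S$ is an automorphism of $\fg$. Unless $F$ has an
eigenvalue which is an odd multiple of $is$, the map $S$ has no fixed vector and $M$ is
locally a generalized symmetric space. For compact type we can say more. The positivity
argument in the next proof plays the role of Gray's identity for the Ricci tensor of a
nearly K\"ahler manifold (c.f.~\cite{gray}).

\begin{Lem}\label{compact}
Let $\omega$ be indecomposable and of compact type, with $C\neq0$ and $DR^D=0$. Then, up to
constant factors in $g$ and $\omega$, the manifold is locally one of the spaces of
Theorem~\ref{examples}.
\end{Lem}
\proof
Here $B$ is positive definite, $S$ has no fixed vector and $F=\frac s\pi\log(-S)$. Let $\beta$
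be the Cartan--Killing form of $\fg$. It is $\sigma$-invariant, so $\beta(\fk,V)=0$. It is
negative definite on $\fk\subset\mathfrak{so}(V)$. On $V$ we write
$\beta=-B(\Gamma\cdot,\cdot)$. Then $\Gamma$ commutes with $\fk$ and with $S$, hence with $F$,
and the invariance of $\beta$ gives $C(\Gamma X,Y,Z)=C(X,Y,\Gamma Z)$. As $\omega$ is
indecomposable, $\Gamma$ is a scalar $\gamma$. We claim that $\gamma>0$.

Extend $F$ by zero on $\fk$. The linear form $f(Y)=\tr(F\circ\ad Y)$ on $\fg$ is
$\sigma$-invariant, so it vanishes on $V$. Define $\Phi$ on $V$ by $B(\Phi X,Y)=f([X,Y])$.
Applying $f$ to the Jacobi identity gives $\Phi_*C=0$. For $X\in V$ we have
$[F,\ad X]=\ad(FX)+\delta_X$, where by (\ref{Rweight}) the map $\delta_X$ vanishes on $\fk$,
preserves $V$ and satisfies $B(\delta_XZ,W)=-(F_*C)(X,Z,W)$. Hence, with a $B$-orthonormal
basis $\{e_a\}$,
$$
B(\Phi X,Y)=\tr([F,\ad X]\,\ad Y)=-\gamma\,B(FX,Y)+B(\Psi X,Y)\ ,
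$$
where $B(\Psi X,Y):=\sum_{a,b}(F_*C)(X,e_a,e_b)\,C(Y,e_a,e_b)$. It follows that
$\Psi_*C=\gamma\,F_*C$. Taking the scalar product with $F_*C$, in the full tensor norm, we
obtain
$$
\gamma\,|F_*C|^2\;=\;3\,|\Psi|^2\ .
$$
Let $\mu$ be maximal such that $X\es C\ne0$ for some $X\in E_\mu$. If $C(X,Y,Z)\ne0$ for
eigenvectors $Y,Z$, then the weight of this triple is at least $-\mu>-s$, so it equals $s$.
Thus $B(\Psi X,\bar X)=is\,|X\es C|^2\ne0$, which proves the claim.

Now $\beta$ is negative definite, so the simply connected group $G$ with Lie algebra $\fg$ is
compact and semisimple. The fixed algebra of $\sigma$ is $\fk$, and we have $B=-\beta/\gamma$
and $F=sL_\sigma$. The canonical connection of $G/G^\sigma$ has the same torsion and curvature
as $D$, which gives the local isomorphism.
\qed

Splitting $\omega$ into indecomposable forms and collecting the four lemmas, we arrive at our
main result.

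\begin{The}\label{main}
Let $\omega$ be a regular Killing 2-form on a Riemannian manifold $M$. Then $M$ is locally a
Riemannian product and $\omega$ is a sum of Killing forms on the factors, where each factor
is one of the following:
\begin{enumerate}
\item a manifold with a parallel 2-form;
\item a non-K\"ahler nearly K\"ahler 6-manifold, with a multiple of its fundamental form;
\item up to homothety, a Sasaki--Einstein 5-manifold with a special Killing 2-form;
\item the twistor space of a quaternion-K\"ahler manifold of non-zero scalar curvature, as in
Lemma~\ref{twistor};
\item a locally homogeneous space on which $B$ is naturally reductive and $S$ is at every point
the differential of a local isometry.
\end{enumerate}
If $\omega$ is of compact type, then the factors of the last kind can be taken to be, up to
scale, the generalized symmetric spaces $G/G^\sigma$ of Theorem~\ref{examples}.
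\end{The}

For a nearly K\"ahler manifold we have $F=J$ and $s=3$, and the symmetry (\ref{symmetry}) has
order three. Theorem~\ref{main} then becomes the local form of Nagy's decomposition, including
the fact that the factors of the last kind are 3-symmetric.

\section{Homogeneous spaces of positive Euler characteristic}

In this section we make no purity assumption. A simply connected compact homogeneous space of
positive Euler characteristic is a product of spaces $G/K$, with $G$ compact and simple and $K$
connected and of maximal rank. Invariant metrics and invariant 2-forms respect this product, so
it is enough to consider one factor. As before, $B$ is minus the Cartan--Killing form and
$\fm=\fk^\perp$. We write $L_a$ for the endomorphism $L_\sigma$ of the inner automorphism defined
by $a\in G$.

\begin{The}\label{homog}
Let $G$ be a compact connected simple Lie group and $K$ a closed connected subgroup of maximal
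rank. Let $g$ be an invariant Riemannian metric and $\omega=g(F\cdot,\cdot)$ an invariant 2-form
on $G/K$. Then $\omega$ is a non-parallel Killing form if and only if $[\fm,\fm]\not\subset\fk$
and
$$
F\;=\;s\,L_a+\ad\,h,\qquad g\;=\;t\,B((s^2+F^2)\,\cdot,\cdot)\ ,
$$
where $a\in G$ is an element whose centralizer has identity component $K$, $h$ lies in the
centre of $\fk$, and $s\ge0$, $t\ne0$ are constants.
\end{The}

In particular, $G/K$ admits an invariant metric with a non-parallel invariant Killing 2-form if
and only if it covers a conjugacy class of $G$ and $(G,K)$ is not a symmetric pair.

One direction is immediate. The map $\ad\,h$ commutes with $L_a$ and with $\Ad(K)$, and it
annihilates $C$. So Proposition~\ref{construction} applies to $tB$. For the other direction we
first solve the Killing equation on one triple of roots. Then we use Lemma~\ref{weight} to show
that the constants in the solution do not change from one triple to the next.

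Fix a maximal torus in $K$, and split the root system as $\Delta=\Delta_\fk\cup\Delta_\fm$. The
root vectors $e_\alpha$, $\alpha\in\Delta_\fm$, satisfy
$$
g(e_\alpha,\cdot)=x_\alpha B(e_\alpha,\cdot),\qquad Fe_\alpha=i\mu_\alpha e_\alpha,\qquad
x_{-\alpha}=x_\alpha>0,\qquad\mu_{-\alpha}=-\mu_\alpha\ .
$$
By $K$-invariance, roots which differ by an element of $\Delta_\fk$ have the same $x$ and the same
$\mu$. By a {\it triple} we now mean three roots $\alpha,\beta,\gamma\in\Delta_\fm$ with sum zero.
These are exactly the roots for which $C(e_\alpha,e_\beta,e_\gamma)=B([e_\alpha,e_\beta],e_\gamma)$
is not zero. For a given triple we set
$$
m=\mu_\alpha+\mu_\beta+\mu_\gamma,\qquad q_\alpha=x_\beta+x_\gamma-x_\alpha\ ,
$$
and similarly $q_\beta,q_\gamma$. We apply (\ref{nablaomega}) and (\ref{koszul}) to the canonical
connection. They show that $\omega$ is a Killing form if and only if on every triple
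\begin{equation}\label{tau}
(m-\mu_\alpha)\,q_\alpha\;=\;(m-\mu_\beta)\,q_\beta\;=\;(m-\mu_\gamma)\,q_\gamma\;=:\;\tau\ ,
\end{equation}
and that then $T=\frac i2\tau\,C$ on this triple. We assume (\ref{tau}) and call a triple
{\it active} if $\tau\ne0$.

\begin{Lem}\label{triple}
For an active triple there is a number $t\ne0$ such that $x_\alpha=t(m^2-\mu_\alpha^2)$ for each of
its roots. For an inactive triple we have $\mu_\alpha^2=m^2$ for each of its roots.
\end{Lem}
\proof
We have $2x_\alpha=q_\beta+q_\gamma$ and $(m-\mu_\beta)+(m-\mu_\gamma)=m+\mu_\alpha$. If $\tau\ne0$,
this gives the first claim with $2t=\tau/\big((m-\mu_\alpha)(m-\mu_\beta)(m-\mu_\gamma)\big)$.
Since the $x$'s are positive, at most one $q$ vanishes. So if $\tau=0$, two of the $\mu$'s are equal
to $m$ and the third is equal to $-m$.
\qed

\begin{Lem}\label{propagate}
Suppose that two triples have a root in common, up to sign. If one is active, then so is the other,
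and they have the same constants $m^2$ and $t$.
\end{Lem}
\proof
Changing the sign of a triple affects none of these properties. So let the triples be
$\Theta_1=(\alpha,\beta,\epsilon)$ and $\Theta_2=(\gamma,\delta,-\epsilon)$, with $\Theta_1$ active.
We mark the quantities belonging to $\Theta_j$ by an index $j$. By Lemma~\ref{triple}, applied to the
root $\epsilon$, it suffices to show $m_1^2=m_2^2$. We have $\alpha+\beta+\gamma+\delta=0$, and we may
assume that
$$
w\;:=\;m_1+m_2\;=\;\mu_\alpha+\mu_\beta+\mu_\gamma+\mu_\delta\;\ne\;0\ .
$$
If $\alpha+\gamma$ were in $\Delta_\fk\cup\{0\}$, we would have
$\mu_\alpha+\mu_\gamma=\mu_\beta+\mu_\delta=0$ and so $w=0$. The same holds for $\alpha+\delta$. In the
Jacobi identity
\begin{equation}\label{jacobi}
B([e_\alpha,e_\beta],[e_\gamma,e_\delta])+B([e_\alpha,e_\gamma],[e_\delta,e_\beta])
+B([e_\alpha,e_\delta],[e_\beta,e_\gamma])\;=\;0
\end{equation}
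the first term is not zero. So at least one of $\alpha+\gamma$ and $\alpha+\delta$ lies in $\Delta_\fm$.

Assume first that only one of them does, say $\alpha+\delta=-\eta$. Then there are two further triples
$\Theta_3=(\alpha,\delta,\eta)$ and $\Theta_4=(\beta,\gamma,-\eta)$, with $m_3+m_4=w$. As $T$ is
invariant, $\nabla_XT=-(A_X)_*T$. By (\ref{koszul}),
$$
A_{e_\alpha}e_\beta=\frac{q^1_\alpha}{2x_\epsilon}\,[e_\alpha,e_\beta],\qquad
A_{e_\alpha}e_\gamma=0,\qquad
A_{e_\alpha}e_\delta=\frac{q^3_\alpha}{2x_\eta}\,[e_\alpha,e_\delta]\ .
$$
Lemma~\ref{weight} gives $(\nabla_{e_\alpha}T)(e_\beta,e_\gamma,e_\delta)=0$. In view of (\ref{jacobi})
this is the first of the following equations. The others are obtained by differentiating along
$e_\beta$, $e_\gamma$ and $e_\delta$:
\begin{equation}\label{four}
\frac{q^1_\alpha\tau_2}{x_\epsilon}=\frac{q^3_\alpha\tau_4}{x_\eta},\qquad
\frac{q^1_\beta\tau_2}{x_\epsilon}=\frac{q^4_\beta\tau_3}{x_\eta},\qquad
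\frac{q^2_\gamma\tau_1}{x_\epsilon}=\frac{q^4_\gamma\tau_3}{x_\eta},\qquad
\frac{q^2_\delta\tau_1}{x_\epsilon}=\frac{q^3_\delta\tau_4}{x_\eta}\ .
\end{equation}

We show that all four triples are active. One of $q^2_\gamma,q^2_\delta$ is not zero. After
interchanging $\alpha$ with $\beta$ and $\gamma$ with $\delta$ if necessary, it is $q^2_\gamma$. Then
$\tau_3\ne0$, and by the first equation $\tau_2$ and $\tau_4$ can only vanish together. Suppose they do.
Then $q^4_\beta=q^2_\delta=0$, so that $x_\beta>x_\eta$ and $x_\delta>x_\epsilon$. By
Lemma~\ref{triple} for $\Theta_2$ and $\Theta_4$, the roots $\beta,\gamma,\delta,\epsilon,\eta$ all have
the same $\mu^2$. The same lemma for $\Theta_1$ and $\Theta_3$ then gives $x_\beta=x_\epsilon$ and
$x_\delta=x_\eta$, a contradiction.

We can now eliminate the $q$'s from (\ref{four}) by means of (\ref{tau}). With
$r=\tau_3\tau_4x_\epsilon/(\tau_1\tau_2x_\eta)$ we find
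\begin{align*}
m_3-\mu_\alpha&=r\,(m_1-\mu_\alpha),& m_4-\mu_\beta&=r\,(m_1-\mu_\beta),\\
m_4-\mu_\gamma&=r\,(m_2-\mu_\gamma),& m_3-\mu_\delta&=r\,(m_2-\mu_\delta)\ .
\end{align*}
The sum of these equations is $w=rw$. Hence $r=1$ and $m_1=m_3=m_2$.

Finally, assume that both $\alpha+\gamma$ and $\alpha+\delta$ lie in $\Delta_\fm$. We use the identity
$$
|\alpha+\beta|^2+|\alpha+\gamma|^2+|\alpha+\delta|^2\;=\;|\alpha|^2+|\beta|^2+|\gamma|^2+|\delta|^2\ ,
$$
with short roots normalized to length one. By parity it cannot hold if $\Delta$ is simply laced or of
type $G_2$. So long roots have squared length two, and a root which is the sum of a long and a short
root is short. If $l$ of the four roots are long, the right hand side is $4+l$. The left hand side is
always at most $6$, it equals $3$ if $l=1$, and it is at most $4$ if $l=2$. Hence $l=0$ and exactly one
of the three sums is long. In particular, the lemma is already proved whenever one of
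$\alpha,\beta,\gamma,\delta$ is long.

In the remaining case each pair among the four roots completes to a triple. Two of these six triples
contain a long root and four do not. Any triple of the first kind shares a short root with any triple of
the second kind, and the other four roots of these two triples include a long one. So the lemma holds
for each such pair. These pairs link all six triples, among them $\Theta_1$ and $\Theta_2$.
\qed

\medskip
\noindent{\bf Proof of Theorem~\ref{homog}.}\hskip2mm
Since $\omega$ is not parallel, there is an active triple. Let $t$ and $s=|m|$ be its constants, and let
$\Sigma=-\Sigma$ be the set of roots which lie in an active triple with these constants. By
Lemma~\ref{propagate}, every triple which meets $\Sigma$ is active with the same constants.

The component $T'$ of $T$ on which $F_*F_*=-s^2$ is $K$-invariant, and so is its kernel
$\{X:X\es T'=0\}$. Let $\alpha\in\Sigma$, and let $\alpha'\in\Delta_\fm$ differ from $\alpha$ by a root
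of $K$. Since $e_\alpha$ is not in this kernel, neither is $e_{\alpha'}$. So $\alpha'$ lies in an active
triple with $|m|=s$. The constant $t$ is also the same, because $\alpha$ and $\alpha'$ have the same $x$
and $\mu$. Thus $\alpha'\in\Sigma$.

It follows that the root spaces of $\Sigma$ span a $\fk$-module which commutes with the root spaces of
$\Delta_\fm\setminus\Sigma$. The subalgebra it generates is an ideal, hence all of $\fg^\C$. As the centre
is trivial, $\Sigma=\Delta_\fm$. We have shown that $g=tB((s^2+F^2)\cdot,\cdot)$ and that $m=\pm s$ for
all triples.

It remains to determine $F$. Put $\mu=0$ on $\Delta_\fk$. For any three roots with sum zero, the sum of the
$\mu$'s is $\pm s$ if all three lie in $\Delta_\fm$, and it is $0$ otherwise. Let $\ell$ be the orthogonal
projection of $\mu\in\R^\Delta$ onto the subspace of linear functions, and put $\nu=\mu-\ell$. Then $\nu$
has the same sums, and $\sum_\beta\nu_\beta\,\beta=0$. We pair this relation with a coroot $\alpha^\vee$
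and group the roots other than $\pm\alpha$ into $\alpha$-strings $\beta_0,\ldots,\beta_k$. Summation by
parts yields
$$
0\;=\;4\nu_\alpha+\sum_{\rm strings}\;\sum_{j=1}^k j(k+1-j)\,(\nu_{\beta_j}-\nu_{\beta_{j-1}})\ .
$$
Each difference $\nu_{\beta_j}-\nu_{\beta_{j-1}}$ is within distance $s$ of $\nu_\alpha$, and it is equal to
$\nu_\alpha$ if $\alpha\in\Delta_\fk$. So $\nu$ and $\ell$ vanish on $\Delta_\fk$. Moreover, $\nu=0$ if $s=0$,
and $|\nu_\alpha|<s$ if $s>0$. In particular, $i\ell$ gives the eigenvalues of $\ad\,h$ for an element $h$ in
the centre of $\fk$.

If $s=0$, then $F=\ad\,h$ is invertible on $\fm$, and we take $a=\exp(\varepsilon h)$ with a small
$\varepsilon>0$. If $s>0$, put $\chi_\alpha=-\exp(i\pi\nu_\alpha/s)\ne1$ on $\Delta_\fm$ and $\chi_\alpha=1$ on
$\Delta_\fk$. Then $\chi_{-\alpha}=\chi_\alpha^{-1}$, and $\chi_{\alpha+\beta}=\chi_\alpha\chi_\beta$ whenever
$\alpha+\beta$ is a root. Choose $a$ in the maximal torus with $\Ad(a)e_\alpha=\chi_\alpha e_\alpha$ for the
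simple roots. By induction on the height this holds for all roots. Hence the fixed algebra of $\Ad(a)$ is $\fk$,
and $F=sL_a+\ad\,h$.
\qed

\section{Further results}

Regular Killing forms have constant eigenvalues. If $is$ is allowed to be an eigenvalue of $F$, then the
parameter $h$ of Theorem~\ref{homog} can be turned into a function, namely the moment map of a K\"ahler
manifold. The construction is modelled on Calabi's ansatz for K\"ahler metrics on fibre bundles.

Let $G$ be compact, connected and semisimple, let $K$ be the identity component of the centralizer of $a\in G$,
and let $\fz$ be the centre of $\fk$. Let $(N,g_N,J)$ be a K\"ahler manifold on which the torus $K/[K,K]$ acts by
holomorphic isometries, and write $k^*$ for the vector field generated by $k\in\fk$. We assume that the action is
Hamiltonian, with an invariant moment map $h:N\to\fz$ normalized by
\begin{equation}\label{moment}
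d\,B(h,k)\;=\;-\,\tfrac12\,g_N(Jk^*,\cdot)\qquad\mbox{for all }k\in\fk\ .
\end{equation}
We put $F_y=L_a+\ad\,h(y)$ and require that $1+F_y^2$ be positive definite on $\fm$ for all $y\in N$. If $N$ is
compact, this can always be arranged by multiplying $g_N$ and $h$ by a small constant. The canonical connection of
$G\to G/K$ splits the tangent space of $M=G\times_KN$ at $[u,y]$ as $\fm\oplus T_yN$.

\begin{The}\label{bundles}
On $M=G\times_KN$ the tensors
$$
g\;=\;B((1+F_y^2)\,\cdot,\cdot)\oplus g_N,\qquad F\;=\;F_y\oplus J
$$
define a Riemannian metric and a pure Killing 2-form of weight $1$. If the action on $N$ is non-trivial, then the
eigenvalues of $F$ are not all constant.
\end{The}

The proof is a direct computation, which is carried out in the appendix. No condition is imposed on the curvature
of $N$. So if $N$ is compact and of positive dimension, varying $g_N$ by invariant K\"ahler potentials gives an
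infinite dimensional family of solutions on a fixed compact manifold. The theorem applies, for instance, to the
projectivization of any sum of homogeneous line bundles over a flag manifold. For $G=\SU(2)$ and $\dim N=2$ one
obtains 4-manifolds, which belong to the classification in \cite{gm}.

Two questions remain open. The first is the classification of pure Killing forms which are not regular. The second
is how far purity is automatic. It fails in general, since on the round sphere the values of $\omega$ and $d\omega$
at a point can be prescribed arbitrarily. We do not know whether every Killing 2-form with constant eigenvalues is
locally a sum of pure ones on a Riemannian product, as it is in the situation of Theorem~\ref{homog}.

\appendix
\section{Proof of Theorem~\ref{bundles}}

Parallel transport in the bundle $M\to G/K$ acts on the fibres by holomorphic isometries and preserves $h$. Hence the
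fibres are totally geodesic, and $h$ is constant in horizontal directions. It follows that $\nabla\omega$ vanishes
whenever at least two of its three arguments are vertical. On three horizontal arguments the Koszul formula is the
same as on $G/K$ with $h$ frozen. By Proposition~\ref{construction} this part of $\nabla\omega$ is totally
skew-symmetric and has weights $\pm1$. It remains to show that
\begin{equation}\label{mixed}
(\nabla_X\omega)(Y,U)\;=\;(\nabla_U\omega)(X,Y)
\end{equation}
for horizontal $X,Y$ and vertical $U$.

The joint eigenspaces of $L_a$ and $\ad\,\fz$ define complex subbundles over $G/K$. Let $X,Y$ be horizontal lifts of
local sections of two of them. Then $FX=i\lambda X$ and $FY=i\mu Y$, where $\lambda,\mu$ are affine functions of $h$,
and $B(X,Y)=0$ unless $\mu=-\lambda$ identically. Let $JU=i\varepsilon U$ with $\varepsilon=\pm1$.

The vertical part of the Lie bracket of $X$ and $Y$ is generated by the $\fk$-component of their bracket in $\fg$.
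By (\ref{moment}), its scalar product with $U$ is
$$
-2\,B([dh(JU),X],Y)\;=\;-2i\,d\lambda(JU)\,B(X,Y)\;=\;2\varepsilon\,d\lambda(U)\,B(X,Y)\ .
$$
The brackets of $U$ with $X$ and $Y$ are vertical, and $g(X,Y)=(1-\lambda^2)B(X,Y)$. So the Koszul formula gives
$$
g(\nabla_XY,U)\;=\;-\,g(\nabla_UX,Y)\;=\;(\lambda+\varepsilon)\,d\lambda(U)\,B(X,Y)\ .
$$
Differentiating the eigenvalue equations for $Y$ and $X$, we conclude
\begin{align*}
(\nabla_X\omega)(Y,U)&=i(\mu+\varepsilon)\,g(\nabla_XY,U)=i\,(1-\lambda^2)\,d\lambda(U)\,B(X,Y)\ ,\\
(\nabla_U\omega)(X,Y)&=i\,d\lambda(U)\,g(X,Y)+i(\lambda+\mu)\,g(\nabla_UX,Y)=i\,(1-\lambda^2)\,d\lambda(U)\,B(X,Y)\ .
\end{align*}
This proves (\ref{mixed}), and it shows that the mixed components have weight $\varepsilon=\pm1$. If the action is
non-trivial, then $h$ is not constant. Since $\fz$ acts faithfully on $\fm$, some eigenvalue of $F_y$ is not constant
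either.
\qed

\end{document}
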